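# Memory States as Categories of Beliefs: Protocol Design against a Rational Opponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver with $m$ memory states commits to a protocol for dealing with a privately informed, fully rational sender. We characterize his optimal payoff, in the limit of patient players, for every $m$ in every finite environment. We allow any number of states of nature, hidden actions, noisy signals, final decisions and arbitrary preferences. The dynamic design problem is equivalent to a static one: divide a space of beliefs into $m$ convex categories, each of which passes a one-period test. For zero-sum games this gives a finite-memory version of the Aumann–Maschler concavification theorem. With $K$ states of nature, the worst-case cost of bounded memory has exact order $m^{-1/(K-1)}\log m$, or $m^{-1/(K-1)}$ when actions are observed. The characterization also extends the value formula of Liu and Miao to manipulable evidence, and solves their discounted problem in the patient limit. That limit differs from their undiscounted value.

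## 1 Introduction

Institutions often deal with counterparts who remember more and calculate better than they do. A regulator keeps a firm in one of a few supervisory grades, while the firm plans its conduct around the grading rule. A market maker moves among a few quotes, while an insider decides when to push the price and when to profit from it. One side follows a finite protocol, and the other optimizes against it. Which protocol is best? What does its finiteness cost, and on what does that cost depend?

Exact answers have been confined to special problems. Hellman and Cover (1970) found the value of the best $m$-state test between two hypotheses, and Wilson (2014) developed the behavioral implications. Liu and Miao (2026) let a biased, fully rational sender decide when the evidence stops, and showed that disciplining her costs exactly one memory state. Managoli and Prabhakaran (2026) solved an adversarial binary test to within one state. For general games with vector payoffs, Lehrer and Solan (2009) showed that a large automaton can nearly approach any approachable convex set, and Kamble, Loiseau and Walrand (2016) gave numerical schemes. Neither paper determines the value of a given number of states.

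This paper characterizes that value in every finite environment with patient players. An optimal protocol can be read as a division of beliefs into $m$ convex categories, with one mode of conduct for each. The receiver need not worry about sender behavior that could move a Bayesian's belief out of the current category, because memory transitions can deal with it. He must be protected against behavior that keeps every posterior inside the category. This one-period condition is necessary and sufficient. Theorem 1 states it for arbitrary preferences, using virtual beliefs that include multipliers on the sender's incentives. Theorem 2 shows that ordinary beliefs suffice when each sender type is either aligned with the receiver or opposed to him.

In zero-sum games, the result is a concavification formula for every $m$ and every signal structure. It extends the theorem of Aumann and Maschler (1995) and Kohlberg (1975), which concerns unlimited memory. We use it to find the exact worst-case order of the loss from bounded memory, and the exact constant in a model of insider trading. These are the memory counterparts of the finite-horizon error terms of Zamir (1972) and Mertens and Zamir (1976). They show that the low cost of incentives found by Liu and Miao is special. In their model an accuracy of $\varepsilon$ takes on the order of $\log(1/\varepsilon)$ states. In general it can take on the order of $(\varepsilon^{-1}\log(1/\varepsilon))^{K-1}$.

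The method combines familiar ideas. Memory states carry promised payoffs, as in Abreu, Pearce and Stacchetti (1990). Patience removes the bound on incentives, as in Fudenberg and Levine (1994). Transitions are then eliminated by linear programming duality, much as Poupart and Boutilier (2003) obtain beliefs as dual variables when improving a finite-state controller. Virtual beliefs are in the spirit of Myerson's (1984) virtual utility. Wilson (2014) associates memory states with intervals of beliefs in her single-agent problem. Sandomirskiy (2018) uses convex sets of beliefs on which revelation is unprofitable to study finite-horizon error terms. What is new here is that such a condition characterizes $m$-state protocols exactly, and the values and rates that follow.

## 2 Model

### 2.1 Basic Setup

The sender (she) knows the state of nature $\theta\in\Theta$, where $|\Theta|=K\ge2$. The receiver (he) has a full-support prior $p$.

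In each period they simultaneously choose $a\in A$ and $b\in B$. The sender earns $u^\theta(a,b)$ and the receiver earns $w^\theta(a,b)$. The receiver observes only a signal $s\in S$, drawn from $\pi^\theta(\cdot\mid a,b)$, which records his own action. We say that *actions are observed* if $s=(a,b)$.

After the signal, the receiver may take a final decision $d\in D$. This yields $u^\theta(d)$ and $w^\theta(d)$ in every later period. All these sets are finite, and $D$ may be empty. Payoffs and signal laws extend linearly to mixed actions.

Let $M=\{1,\dots,m\}$. A **protocol** consists of an initial state $i_0\in M$, a mixed action $y_i\in\Delta(B)$ for each $i\in M$, and a transition rule
$$f:M\times S\to\Delta(M\cup D).$$
Final decisions do not count as memory states. As in Liu and Miao (2026), the receiver commits to the protocol, and the sender observes it and its current state.

### 2.2 Expected Payoffs

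Both players discount by $\delta\in(0,1)$, and payoffs are normalized by $1-\delta$. Each sender type faces a finite Markov decision problem. A *best response* is a stationary strategy $x=(x_i^\theta)$, with $x_i^\theta\in\Delta(A)$, that is optimal from every memory state among all history-dependent strategies.

Let $V_m^\delta$ be the supremum of the receiver's expected payoff over protocols and best responses. Our object is
$$V_m=\lim_{\delta\to1}V_m^\delta ,$$
whose existence is part of Theorem 1.

Type $\theta$ is **aligned** if $u^\theta=w^\theta$. She is **opposed** if $u^\theta+w^\theta$ is the same constant for all actions and decisions. If every type is one or the other, the selection among best responses does not matter.

## 3 Examples

**Example 1 (approval).** Let $\Theta=\{H,L\}$ and $D=\{\text{approve},\text{reject}\}$, and let $B$ be a singleton. The sender earns $1$ in each period after approval and $0$ otherwise. The receiver earns $1$ when the product is approved and $\theta=H$, or unapproved and $\theta=L$, and $0$ otherwise. Thus $H$ is aligned and $L$ is opposed. The sender's actions are ways of producing evidence. They may include choosing an experiment, suppressing results, or falsifying them.

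Suppose first that there is a single experiment with full support. Let $\bar\ell>1>\underline\ell$ be its extreme likelihood ratios, and let $\gamma=\bar\ell/\underline\ell$. An interval of odds whose endpoints have ratio below $\gamma$ cannot contain all the posteriors of any prior. Such an interval passes our test vacuously. So $m$ states can span a range of indecision of ratio up to $\gamma^m$. This is the source of the geometric bounds of Hellman and Cover and of Liu and Miao.

**Example 2 (insider trading).** There is one asset for each $\theta$, paying $1$ in that state. The receiver is a market maker. Let $B=\Theta$, so that a mixed action $y$ is a price vector. The sender buys one unit of an asset $\theta'$ and sells one unit of an asset $\theta''$, earning
$$(\mathbf 1\{\theta=\theta'\}-y_{\theta'})-(\mathbf 1\{\theta=\theta''\}-y_{\theta''}).$$
The game is zero-sum, actions are observed, and $D=\varnothing$.

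Here no category is vacuous, because the insider can always trade without revealing anything. At belief $q$ she can earn $\|q-y\|$ in this way, where
$$\|z\|=\max_\theta z_\theta-\min_\theta z_\theta.$$
Her profit therefore depends on the size of the categories. With two equally likely states, the market maker does best with $m$ equal intervals, and the insider earns $1/m$ per period.

## 4 Structure of Optimal Protocols

### 4.1 Optimality of Categorical Protocols

A **system** assigns to each $i\in M$ an action $y_i$, recommended actions $(x_i^\theta)_\theta$, and a label $\omega_i=(r_i,g_i)\in\mathbb R^\Theta\times\mathbb R^\Theta$. The label lists the payoffs promised to the receiver and to the sender in each state of nature. A decision $d$ has label $\omega_d=(w(d),u(d))$.

A **virtual belief** is a vector $z\in\mathbb R^\Theta_+\times\mathbb R^\Theta$ of weights on these promises. The **category** of $i$ is the convex cone
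$$Z_i=\{z:\ z\cdot\omega_i\ge z\cdot\omega_j\ \text{ for all }j\in M\cup D\}.$$

A **challenge** at $i$ puts nonnegative weights $q_\theta$ on the receiver's payoff, $\lambda_\theta$ on the obedient sender's payoff, and $\mu(\theta,a)$ on her deviations. After signal $s$, it produces the virtual belief
$$z_s=\Big(q_\theta\,\pi^\theta(s\mid x_i^\theta,y_i),\ \ \lambda_\theta\,\pi^\theta(s\mid x_i^\theta,y_i)-\sum_a\mu(\theta,a)\,\pi^\theta(s\mid a,y_i)\Big)_{\theta\in\Theta}.$$
Its surplus is
$$W=\sum_\theta\Big[q_\theta\, w^\theta(x_i^\theta,y_i)+\lambda_\theta\, u^\theta(x_i^\theta,y_i)-\sum_a\mu(\theta,a)\,u^\theta(a,y_i)\Big].$$

**Definition 1.** A system is **stable** if, for every $i$, each challenge with $z_s\in Z_i$ for all $s$ satisfies $W\ge\sum_s z_s\cdot\omega_i$.

Neither a transition rule nor a discount factor appears in this definition.

**Theorem 1.** *Fix any environment and any $m\ge1$.*

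*(i) For every $\delta$, every protocol and every best response, the actions and continuation payoffs form a stable system.*

*(ii) Given a stable system, for all $\delta$ close to $1$ there is a protocol with actions $(y_i)$ to which $(x_i^\theta)$ is a best response. From each state $i$, it gives the sender exactly $g_i$ and the receiver at least $r_i$.*

*Consequently $V_m$ exists, and*
$$V_m=\sup_\delta V_m^\delta=\sup\{p\cdot r_1:\ \text{the system is stable}\}.$$

We call the protocols constructed in part (ii) **categorical**. The proofs of all results are in the appendix.

The idea of the proof is as follows. If every $z_s$ stays in $Z_i$, then no transition can raise the weighted continuation payoff, so current payoffs must cover the promise. This gives (i). Conversely, for patient players, rare transitions can create incentives of any size. The transitions needed at state $i$ then solve linear inequalities with no upper bounds, and stability is exactly the condition for those inequalities to be feasible.

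### 4.2 From Virtual Beliefs to Beliefs

Suppose now that every type is aligned or opposed. The labels can then be eliminated too.

**Definition 2.** A **categorization** is a family of at most $m$ cells
$$C_i=\{q\in\Delta(\Theta):\ q\cdot h_i\ge q\cdot h_j\ \text{ for all }j\},$$
generated by vectors $h_i\in\mathbb R^\Theta$.

These families are known as power diagrams. The Voronoi diagram of points $c_i$ is one, with $h_i=2c_i-|c_i|^2\mathbf 1$. When $K=2$, every division of the belief interval into subintervals is one.

A **play** is a distribution $\mu\in\Delta(\Theta\times A)$. Write $q(\mu)$ for its marginal on $\Theta$. The play *obeys* $(x^\theta)$ if each aligned type in its support uses $x^\theta$. It is **confined** to a set $C$ under $y$ if every signal of positive probability leads to a posterior in $C$.

For a target $r\in\mathbb R^\Theta$, the beliefs at which no final decision beats the target are
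$$O(r)=\{q:\ q\cdot w(d)\le q\cdot r\ \text{ for all }d\in D\}.$$

**Definition 3.** A set $C$ is **safe for $r$** if there are $y$ and $(x^\theta)$ such that every obedient play $\mu$ confined to $C\cap O(r)$ gives the receiver an expected stage payoff of at least $q(\mu)\cdot r$.

Safety is preserved when $C$ shrinks or $r$ falls.

**Theorem 2.** *If every type is aligned or opposed, then*
$$V_m=\sup\{p\cdot r:\ \text{some categorization has all its cells safe for }r\}.$$

With two states of nature, one therefore only has to count how many safe intervals are needed to cover $O(r)$.

## 5 Payoff Characterization

### 5.1 Concavification with Finite Memory

In this subsection and the next, $u=-w$ and $D=\varnothing$. Write $G_m=-V_m$ for the sender's payoff. For a function $\varphi$ on $\Delta(\Theta)$, let
$$\operatorname{cav}\varphi(p)=\inf\{p\cdot g:\ q\cdot g\ge\varphi(q)\text{ for all }q\}.$$

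Let $F_{C,y}(q)$ be the sender's highest stage payoff against $y$ among plays that have marginal $q$ and are confined to $C$. It equals $-\infty$ if there is no such play. Also let
$$F(q,y)=\max_a\sum_\theta q_\theta\, u^\theta(a,y).$$

**Corollary 1.** *For every $m$ and every signal structure,*
$$G_m=\inf_{(C_i),(y_i)}\ \operatorname{cav}\Big(\max_i F_{C_i,y_i}\Big)(p),$$
*where $(C_i)$ ranges over categorizations. If actions are observed, the function in parentheses may be replaced by $q\mapsto\max_{i:\,q\in C_i}F(q,y_i)$.*

### 5.2 The Cost of Bounded Memory

A profile $(x^\theta)_{\theta\in J}$ is *nonrevealing* on $J\subseteq\Theta$ if, for every $b$, the law $\pi^\theta(\cdot\mid x^\theta,b)$ is the same for all $\theta\in J$. Let $NR_J$ be the polytope of such profiles. For $q$ with support $J$, put
$$N(q)=\min_y\max_{x\in NR_J}\sum_{\theta\in J}q_\theta\, u^\theta(x^\theta,y),$$
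with $N(q)=-\infty$ if $NR_J$ is empty.

With unlimited memory, the value of the game is $\operatorname{cav}N(p)$ (Aumann and Maschler 1995; Kohlberg 1975; Mertens, Sorin and Zamir 2015, Chapter V). We use this fact only to interpret $G_m-\operatorname{cav}N(p)$ as the cost of bounded memory. Let $n=K-1$.

**Theorem 3.** *(i) For every game and prior there is a constant $c$ such that, for all $m\ge2$,*
$$0\le G_m-\operatorname{cav}N(p)\le c\,m^{-1/n}\log m .$$

*(ii) If actions are observed, the bound holds without the factor $\log m$.*

*(iii) Both orders are sharp. For every $K$ and every $p$, each is attained, up to a constant factor, by a game in the corresponding class.*

The logarithm comes from impersonation. A likely type can profit by nearly imitating an unlikely one, and the receiver detects this only through the ratio of their probabilities. His categories must then be fine on a logarithmic scale.

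For observed actions, sharpness follows from Example 2. There $N\equiv0$, and the constant can be computed. For $g\in\mathbb R^\Theta_{++}$, let
$$I(g)=\int_{\Delta(\Theta)}(q\cdot g)^{-n}\,dq,$$
where $dq$ is Lebesgue measure on the first $n$ coordinates.

**Theorem 4.** *Consider the insider trading game.*

*(i) If $\Theta=\{0,1\}$ and $p=\Pr(\theta=1)$, then for every $m$,*
$$G_m=\inf_{\xi\ne0}\ \tanh\xi\,\big(2p-1+\coth m\xi\big).$$

*(ii) For every $K$,*
$$\lim_{m\to\infty}m^{1/n}G_m=\psi(p):=\inf_{g\in\mathbb R^\Theta_{++}}(p\cdot g)\,I(g)^{1/n}>0 .$$

### 5.3 Approval, Manipulation, and Discounting

Return to Example 1, with $p=\Pr(H)$. For $\Lambda\ge1$, let
$$\Phi(\Lambda)=\max\{p\alpha+(1-p)\beta:\ \alpha,\beta\in[0,1],\ \alpha\beta\le\Lambda(1-\alpha)(1-\beta)\},$$
and let $\Phi(\infty)=1$. Liu and Miao solve this maximization. Its value is
$$1-\frac{2\sqrt{p(1-p)\Lambda}-1}{\Lambda-1}$$
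when $\Lambda>\max\{\frac p{1-p},\frac{1-p}p\}$, and $\max\{p,1-p\}$ otherwise.

For mixed actions $x$ and $x'$, let $\gamma(x,x')$ be the largest value of $\pi^H(s\mid x)/\pi^L(s\mid x')$ divided by the smallest. Set it to $\infty$ if the two laws have different supports. Define
$$\Gamma=\sup_x\inf_{x'}\gamma(x,x').$$

**Corollary 2.** *In Example 1, with any set of manipulations, $V_m=\Phi(\Gamma^m)$.*

Liu and Miao count the two decisions as memory states. With a single experiment, their value $\Phi(\gamma^{m-2})$ is thus the corollary with $m-2$ states.

They leave discounting open. Consider their game with $m\ge2$ states in their count and a single full-support experiment. Each state $i$ carries an approval probability $a(i)$. The game ends when the sender stops or an absorbing state is reached, and the receiver then approves with the probability attached to the current state. He earns $1$ for a correct decision, and the sender earns $1$ for approval. Multiply both payoffs by $\delta^\tau$, where $\tau$ is the number of signals generated.

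**Corollary 3.** *As $\delta\to1$, the receiver's optimal payoff in this game converges to $\Phi(\bar\ell\,\gamma^{m-2})$, under any selection among the sender's best responses.*

This limit strictly exceeds the undiscounted value whenever it exceeds $\max\{p,1-p\}$. Delay itself punishes the sender, so no memory state is needed for rejection. The receiver avoids the cost of that delay by offering a small chance of approval at the outset, which only the low type accepts. Stopping therefore screens the sender, unlike in the parsimonious protocols of the undiscounted model.

## 6 Implications for Belief Updating and Behavior

### 6.1 Inertia and Local Revision

**Proposition 1.** *Suppose every type is aligned or opposed, and fix $\varepsilon>0$. For all $\delta$ close to $1$, there is a protocol with payoff at least $V_m-\varepsilon$ that has two properties.*

*(i) Its states are the cells of a categorization, and memory moves only between cells that share a facet.*

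*(ii) The probability of leaving the current state in any period is $O(1-\delta)$.*

The receiver revises his view rarely and in small steps, however strong the signal. With two states of nature, his memory is a ladder. Liu and Miao find hesitation next to the final decision. The proposition shows that slow revision can be optimal throughout memory, in every such environment. It does not say that all near-optimal protocols behave this way.

### 6.2 Memory and Repertoire

**Corollary 4.** *In a zero-sum game with two states of nature, observed actions and $D=\varnothing$,*
$$G_m=\inf_{y_1,\dots,y_m}\operatorname{cav}\Big(\min_i F(\cdot,y_i)\Big)(p).$$

The sender can secure this amount even against a receiver with unlimited memory, provided that he uses only $m$ mixed actions and posts the current one. She splits the prior once and then best responds without further revelation. In these games, then, the receiver needs no memory beyond the name of his current policy.

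## 7 Discussion of Assumptions

**The Sender's Information.** The sender observes the memory state. Hiding it can only improve the receiver's guarantee against opposed types. We do not characterize the optimum with hidden memory or with a secret protocol.

**Stopping.** In the general model the sender may fall silent, if that is one of her actions, but she cannot force a decision. Corollary 3 treats forced decisions directly, through a reduction to Theorem 2.

**Discounting.** The value $V_m$ is an upper bound at every $\delta$ and is approached as $\delta\to1$. The optimum at a fixed $\delta$ remains open.

**Computation.** The characterizations are finite-dimensional. With arbitrary preferences, or with three or more states of nature, they are generally not convex programs, and we do not claim an efficient algorithm.

# Appendix: Omitted Proofs

## A Proof of Theorem 1

We first solve an auxiliary **guarantee problem**. There is a finite set $T$ of scenarios and an arbitrary set of options for the receiver. In scenario $t$, option $y$ and sender action $a$ produce the payoff $c^t(a,y)$ and the signal law $\pi^t(\cdot\mid a,y)$. Decision $d$ pays $c^t(d)$ in every later period.

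A protocol uses option $y_i$ in state $i$. Its *guarantee* from $i$ is the vector whose $t$-coordinate is the lowest normalized payoff over all sender strategies in scenario $t$.

Given vectors $v_i\in\mathbb R^T$ for $i\in M$, set $v_d=c(d)$ and
$$Q_i=\{q\in\mathbb R_+^T:\ q\cdot v_i\ge q\cdot v_j\ \text{ for all }j\in M\cup D\}.$$
For $\mu\in\mathbb R_+^{T\times A}$, let $q_s^t=\sum_a\mu(t,a)\,\pi^t(s\mid a,y_i)$. Consider the following condition, required for all $i$ and $\mu$:
$$q_s\in Q_i\text{ for all }s\quad\Longrightarrow\quad\sum_{t,a}\mu(t,a)\big(c^t(a,y_i)-v_i^t\big)\ge0.\tag{A.1}$$

**Lemma A.1.** *(a) The guarantees of any protocol, at any $\delta$, satisfy (A.1).*

*(b) If $(y_i,v_i)_{i\in M}$ satisfies (A.1), then for all $\delta$ close to $1$ some protocol with options $(y_i)$ guarantees at least $v_i$ from each $i$. It leaves each state with probability $O(1-\delta)$. If the inequalities indexed by $J_i\subseteq M\cup D$ suffice to define $Q_i$, it can be chosen to move from $i$ only to $J_i$.*

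*Proof.* (a) By the Bellman equation, for all $i$, $t$ and $a$,
$$v_i^t\le(1-\delta)\,c^t(a,y_i)+\delta\sum_s\pi^t(s\mid a,y_i)\sum_{j\in M\cup D}f(i,s)(j)\,v_j^t.\tag{A.2}$$
Multiply by $\mu(t,a)$ and sum, writing $q=\sum_sq_s$. If every $q_s$ lies in $Q_i$, then $q_s\cdot v_j\le q_s\cdot v_i$ for all $s$ and $j$. Hence
$$q\cdot v_i\le(1-\delta)\sum_{t,a}\mu(t,a)\,c^t(a,y_i)+\delta\,q\cdot v_i ,$$
which is (A.1).

(b) Fix $i$. We seek numbers $\rho_i(s,j)\ge0$, for $s\in S$ and $j\in J_i\setminus\{i\}$, such that for all $t$ and $a$,
$$c^t(a,y_i)-v_i^t+\sum_s\pi^t(s\mid a,y_i)\sum_j\rho_i(s,j)\,(v_j^t-v_i^t)\ge0.\tag{A.3}$$
By Farkas' lemma, there is no solution only if some $\mu\ge0$ satisfies $q_s\cdot(v_j-v_i)\le0$ for all such $s$ and $j$, together with
$$\sum_{t,a}\mu(t,a)\big(c^t(a,y_i)-v_i^t\big)<0.$$
Condition (A.1) excludes this, so a solution exists.

Set $f(i,s)(j)=\frac{1-\delta}{\delta}\rho_i(s,j)$ for these $j$, and put the remaining probability on $i$. For $\delta$ close to $1$, this is a transition rule. Multiplying (A.3) by $1-\delta$ gives (A.2).

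Thus $v$ lies below its image under the minimizing sender's Bellman operator. That operator is a monotone contraction, so $v$ lies below its fixed point, which is the guarantee. ∎

*Proof of Theorem 1.* Take $T=\Theta\times\{1,2,3\}$, and let an option be a pair $(y,(x^\theta)_\theta)$. Define the scenarios as follows.

| Scenario | Stage payoff | Signal law | Decision payoff |
|---|---|---|---|
| $(\theta,1)$ | $w^\theta(x^\theta,y)$ | $\pi^\theta(\cdot\mid x^\theta,y)$ | $w^\theta(d)$ |
| $(\theta,2)$ | $u^\theta(x^\theta,y)$ | $\pi^\theta(\cdot\mid x^\theta,y)$ | $u^\theta(d)$ |
| $(\theta,3)$ | $-u^\theta(a,y)$ | $\pi^\theta(\cdot\mid a,y)$ | $-u^\theta(d)$ |

A protocol for this problem is a protocol for the original game together with a stationary strategy $x$.

Put $v_i=(r_i,g_i,-g_i)$. Weights on $T\times A$ amount to a challenge $(q,\lambda,\mu)$, since $a$ is irrelevant in the first two rows. The inner product of the resulting $q_s$ with $v_j$ equals $z_s\cdot\omega_j$. Hence (A.1) is exactly stability.

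If $x$ is a best response with continuation payoffs $(r_i,g_i)$, then the guarantee from $i$ is $(r_i,g_i,-g_i)$. Lemma A.1(a) gives (i).

Conversely, Lemma A.1(b) turns a stable system into a protocol with three properties from each state $i$. The strategy $x$ gives the receiver at least $r_i$. It gives the sender at least $g_i$. No strategy gives her more than $g_i$. This proves (ii).

Let $V$ be the supremum over stable systems. Numbering the initial state $1$, part (i) gives $V_m^\delta\le V$ for every $\delta$. Part (ii) gives $\liminf_{\delta\to1}V_m^\delta\ge V$. ∎

## B Proofs of Theorem 2, Proposition 1, and Corollaries 1 and 4

*Proof of Theorem 2.* Take $T=\Theta$ and $c=w$. Let an option consist of $y$ and the actions $x^\theta$ of the aligned types. In an aligned scenario, the payoff and the signal are generated by $x^\theta$.

A best response maximizes the receiver's payoff for an aligned type and minimizes it for an opposed type. So $V_m^\delta$ is the supremum of $p\cdot v_{i_0}$ over protocols for this guarantee problem.

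Given such a protocol, put $r=v_{i_0}$, and let $h_i=v_i$ generate a categorization. If $q\in C_i\cap O(r)$, then
$$q\cdot v_i\ge q\cdot r\ge q\cdot w(d)\qquad\text{for all }d,$$
so $q\in Q_i$. By Lemma A.1(a), an obedient play confined to $C_i\cap O(r)$ pays at least $q(\mu)\cdot v_i$. This is at least $q(\mu)\cdot r$, because $q(\mu)\in C_i$ by convexity. Every cell is therefore safe for $r$.

Conversely, let all cells be safe for $r$. Subtract a common vector from the $h_i$ so that $h_i\le0$ for all $i$. This leaves the cells unchanged. Put $v_i=r+\eta h_i$ with $\eta>0$, so that $v_i\le r$.

A belief in $Q_i$ then lies in $C_i\cap O(r)$. An obedient play confined there pays at least $q(\mu)\cdot r\ge q(\mu)\cdot v_i$, so (A.1) holds. Lemma A.1(b) gives $V_m\ge p\cdot v_1$. Now let $\eta\to0$. ∎

*Proof of Proposition 1.* Choose $r$ with $p\cdot r>V_m-\varepsilon$ and a categorization that is safe for $r$. Discard duplicate cells and cells with empty interior. The remaining cells are unchanged and still cover the simplex.

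Each is a full-dimensional polytope. Within the simplex it is defined by its facet inequalities, and these correspond to cells with which it shares a facet. Repeat the last proof with $\eta$ small, taking $J_i$ to consist of those cells and $D$. ∎

In a zero-sum game, say that $(C,y)$ **holds the sender to** $g$ if every play confined to $C$ under $y$ pays her at most $q(\mu)\cdot g$. By Theorem 2, $G_m$ is the infimum of $p\cdot g$ over categorizations and actions that hold her to $g$ on every cell.

*Proof of Corollary 1.* The cells hold her to $g$ exactly when $q\cdot g\ge\max_iF_{C_i,y_i}(q)$ for all $q$. This gives the formula.

Now suppose that actions are observed. A confined play has posteriors $q_a\in C$ that average to $q(\mu)$, and it pays at most $\sum_a\Pr(a)F(q_a,y)$. Conversely, if all types choose the same action, the posterior equals the prior. Therefore
$$(C,y)\text{ holds the sender to }g\iff F(q,y)\le q\cdot g\ \text{ for all }q\in C.\tag{B.1}$$
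The second statement follows. ∎

*Proof of Corollary 4.* Since $F$ is convex in $q$, the sets $\{q:F(q,y_i)\le q\cdot g\}$ are closed intervals. They cover the belief interval exactly when $q\cdot g\ge\min_iF(q,y_i)$ for all $q$. A cover by $m$ closed intervals can be shrunk to a categorization. Now apply (B.1). ∎

## C Proof of Theorem 3

**Part (i), lower bound.** Let $q\in C_i$. A nonrevealing play with marginal $q$ is confined to $C_i$, so $F_{C_i,y_i}(q)\ge N(q)$. Corollary 1 gives $G_m\ge\operatorname{cav}N(p)$.

**Part (i), upper bound.** Fix $g$ with $q\cdot g\ge N(q)$ for all $q$ and $p\cdot g=\operatorname{cav}N(p)$. Such a $g$ exists because $p$ has full support and $N$ is finite at the vertices. Constants below depend only on the game and $g$.

For small $\varepsilon>0$, let $L=\lceil\varepsilon^{-1}\log(1/\varepsilon)\rceil$. Consider the convex piecewise linear function
$$q\mapsto\sum_{\theta\ne\theta'}\sum_{k=0}^L\big|q_\theta-e^{-k\varepsilon}q_{\theta'}\big|.$$
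Its full-dimensional domains of linearity form a power diagram. They are the closed regions of an arrangement of $O(L)$ hyperplanes in dimension $n$, so there are $O(L^n)$ of them.

Fix a cell $C$. Some type $\theta^*$ has the largest probability throughout $C$. Every other type $\theta$ satisfies one of the following throughout $C$:

- $q_\theta/q_{\theta^*}\le e^{-L\varepsilon}\le\varepsilon$;
- $q_\theta/q_{\theta^*}\in[e^{-(k+1)\varepsilon},e^{-k\varepsilon}]$ for a fixed $k<L$.

Let $J$ consist of $\theta^*$ and the types of the second kind. Each ratio varies by at most $\varepsilon$ on $C$. We can therefore choose $q^0$ with support $J$ that is within $O(\varepsilon)$ of every point of $C$.

Let $y^0$ attain the minimum in $N(q^0)$, choosing it arbitrarily if $NR_J$ is empty. Let $y$ be $y^0$ mixed with weight $\varepsilon$ on the uniform action.

Consider a play confined to $C$ under $y$, with conditional actions $x^\theta$. Its marginal and all its posteriors lie in $C$. The signal records $b$, and $y$ has full support. So Bayes' rule gives
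$$e^{-\varepsilon}\,\pi^{\theta^*}(s\mid x^{\theta^*},b)\le\pi^\theta(s\mid x^\theta,b)\le e^{\varepsilon}\,\pi^{\theta^*}(s\mid x^{\theta^*},b)$$
for all $\theta\in J$, $b$ and $s$. Hence $(x^\theta)_{\theta\in J}$ violates the linear equations defining $NR_J$ by $O(\varepsilon)$.

If $NR_J$ is empty, compactness rules this out for small $\varepsilon$, and no play is confined to $C$.

Otherwise we use Hoffman's (1952) bound: the distance to the solution set of a fixed feasible linear system is at most a constant times the violation of its constraints. There are finitely many sets $J$, so the profile is within $O(\varepsilon)$ of $NR_J$, uniformly over cells. The play therefore pays at most
$$N(q^0)+O(\varepsilon)\le q^0\cdot g+O(\varepsilon)\le q(\mu)\cdot g+O(\varepsilon).$$

Thus $O(L^n)$ cells hold the sender to $g+O(\varepsilon)\mathbf 1$. Taking $\varepsilon$ to be a large constant times $m^{-1/n}\log m$ proves the bound for large $m$. Enlarging $c$ covers the remaining values of $m$.

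**Part (ii).** With observed actions, $N(q)=\min_yF(q,y)$. Take at most $m$ grid points $q^i$ whose Voronoi cells have diameter $O(m^{-1/n})$, and let $y_i$ be optimal at $q^i$. Since $F$ is Lipschitz in $q$, uniformly in $y$,
$$F(q,y_i)\le N(q^i)+O(m^{-1/n})\le q\cdot g+O(m^{-1/n})$$
on cell $i$. Now apply (B.1).

**Part (iii).** Theorem 4 settles the case of observed actions. For general signals, let $\Theta=\{0,1,\dots,n\}$ and consider the following game with $n$ channels.

- The receiver closes a set $b\subseteq\{1,\dots,n\}$ of channels.
- The sender chooses a channel $k$ and a sign $e\in\{-1,+1\}$.
- The receiver observes $(b,k,e')$. Here $e'=e$ unless $\theta=k$, in which case $e'$ is a fair coin.
- Type $0$ earns $e$ if $k\notin b$, and $0$ otherwise.
- Type $\theta\ge1$ earns $\mathbf 1\{\theta\in b\}$.

We first check that $N\equiv0$. A fixed channel with a fair sign is nonrevealing and pays at least $0$. Conversely, let the receiver close exactly the channels $k$ with $q_k=0$. Then every type $\theta\ge1$ in the support earns $0$. On an open channel $k$, nonrevelation forces type $0$ to match the fair coin of type $k$, so she earns $0$ as well.

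Suppose that a categorization holds the sender to $g$. Then $g\ge0$. Let $\varepsilon>0$ be small, with $\varepsilon\ge\max_\theta g_\theta$. Write $o_k=q_k/q_0$, and define
$$R=\{q:\ \sqrt\varepsilon\le o_k\le1/n\ \text{ for }k=1,\dots,n\}.$$
On $R$ we have $q_0\ge1/2$ and $q_k\ge\sqrt\varepsilon/2$.

Take a cell $C$ that meets $R$ at some $q$, and let $\bar y_k$ be the probability that its action closes channel $k$. The nonrevealing play above gives $q_k\bar y_k\le\varepsilon$. Hence $\bar y_k\le2\sqrt\varepsilon\le1/2$ for all $k$.

Now fix $k$, and take $q^+,q^-\in C\cap R$ with $o_k^-\ge o_k^+$. Put
$$P^\pm=\frac{q_k^\mp}{q_k^++q_k^-}.$$
Consider the play in which all types use channel $k$, and the pair $(\theta,e=\pm1)$ has probability $P^\pm q_\theta^\pm$.

Since $P^+q_k^+=P^-q_k^-$, the fair coin of type $k$ leaves this joint law unchanged. The posteriors are therefore $q^+$ and $q^-$, and the play is confined to $C$. Its payoff is at most $\varepsilon$, and the types $\theta\ge1$ contribute nonnegative amounts. Thus
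$$\varepsilon\ \ge\ (1-\bar y_k)\,(P^+q_0^+-P^-q_0^-)
=(1-\bar y_k)\,\frac{q_0^+q_0^-\,(o_k^--o_k^+)}{q_k^++q_k^-}
\ \ge\ \frac18\cdot\frac{o_k^--o_k^+}{o_k^-+o_k^+}.$$

So each $\log o_k$ varies by $O(\varepsilon)$ on $C\cap R$. In these coordinates $R$ is a cube of side $\frac12\log(1/\varepsilon)-\log n$. Comparing volumes gives
$$m\ge c_1\big(\varepsilon^{-1}\log(1/\varepsilon)\big)^n .$$

For large $m$, this forces $\max_\theta g_\theta\ge c_2\,m^{-1/n}\log m$. Finally, $p\cdot g\ge(\min_\theta p_\theta)\max_\theta g_\theta$. ∎

## D Proof of Theorem 4

By (B.1), we must minimize $p\cdot g$ subject to $\|q-y_i\|\le q\cdot g$ on each cell $C_i$. In particular, $g\ge0$.

**Part (i).** Identify beliefs and prices with points of $[0,1]$, and write $g(q)$ for the affine function with values $g_0$ and $g_1$ at the endpoints. The constraint is $2|q-y|\le g(q)$. By convexity it need only be checked at the endpoints of a cell. An interval $[q,q']$ therefore admits a price exactly when
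$$2(q'-q)\le g(q)+g(q').$$

Suppose that $g$ has slope $2\tanh\xi$ with $\xi>0$. The condition becomes $g(q')\le e^{2\xi}g(q)$. Hence $m$ intervals suffice exactly when $g(1)\le e^{2m\xi}g(0)$, that is, when
$$g(0)\ge\frac{2\tanh\xi}{e^{2m\xi}-1}=\tanh\xi\,(\coth m\xi-1).$$
Adding $2p\tanh\xi$ gives the stated expression. The case $\xi<0$ is symmetric.

Slope $0$ gives $1/m$, which is the limit of the expression as $\xi\to0$. Slopes of absolute value at least $2$ give $g(p)\ge2\min\{p,1-p\}$, which is one of its limits as $\xi\to\pm\infty$.

**Part (ii).** Let $\mathcal L$ be the lattice of integer vectors whose coordinates sum to zero. It has covolume $1$ in the first $n$ coordinates. We use two facts.

- Every nonzero $\lambda\in\mathcal L$ has $\|\lambda\|\ge2$. Translates of the unit ball of $\|\cdot\|$ by $\mathcal L$ thus have disjoint interiors, so the ball has volume at most $1$.
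- The Euclidean Voronoi cell of $0$ lies in that ball. Indeed, if $z$ is at least as close to $0$ as to $e_\theta-e_{\theta'}$, then $z_\theta-z_{\theta'}\le1$.

*Upper bound.* Fix $g\in\mathbb R_{++}^\Theta$ and $\eta>0$. Cut the simplex along level sets of $q\cdot g$ into slabs $P_k$, so that on $P_k$ this function lies between its minimum $\kappa_k$ and $(1+\eta)\kappa_k$. The slabs form a power diagram. Let $H_k$ be its generating vectors.

For each $k$, translate $\varepsilon\kappa_k\mathcal L$ into the affine hull of the simplex, and keep the points $c_{kj}$ whose Voronoi cells meet $P_k$. As $\varepsilon\to0$, the total number of points kept is
$$(1+o(1))\sum_k\frac{\operatorname{vol}P_k}{(\varepsilon\kappa_k)^n}\ \le\ (1+o(1))\,(1+\eta)^n\,\varepsilon^{-n}I(g).$$

Let $E_{kj}$ be the set of points of $P_k$ to which $c_{kj}$ is nearest among the points kept for $k$. On $E_{kj}$,
$$\|q-c_{kj}\|\le\varepsilon\kappa_k\le\varepsilon\,q\cdot g.$$

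If a center $c$ lies outside the simplex, we use as the price its projection $y=(c-\lambda\mathbf 1)^+$, with $\lambda$ chosen so that the coordinates sum to one. For $q$ in the simplex, each coordinate of $q-y$ is at most the corresponding coordinate of $q-c+\lambda\mathbf 1$, with equality whenever it is negative. Hence $\|q-y\|\le\|q-c\|$.

It remains to combine these pieces into one power diagram. Let $h_{kj}$ generate the Voronoi diagram for slab $k$, and use the vectors $H_k+\zeta h_{kj}$ with $\zeta>0$. A point of the cell $(k,j)$ has $c_{kj}$ as a nearest kept point. It also satisfies $q\cdot H_k\ge\max_{k'}q\cdot H_{k'}-O(\zeta)$. By compactness, the cell lies in any given neighborhood of $E_{kj}$ once $\zeta$ is small.

Thus $G_m\le\varepsilon\,p\cdot g$ whenever $m$ is at least the number of points kept. Letting $m\to\infty$ and then $\eta\to0$, and minimizing over $g$, gives $\limsup m^{1/n}G_m\le\psi(p)$.

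*Lower bound.* Take a categorization that holds the sender to some $g$ with $p\cdot g\le G_m+m^{-2/n}$. By the upper bound, $g=O(m^{-1/n})$. Put $g'=g+\eta\,m^{-1/n}\mathbf 1$.

Every cell has diameter $O(m^{-1/n})$. On each cell, $q\cdot g'$ therefore varies by $O(m^{-2/n})$, and so by a factor $1+o(1)$, uniformly over cells.

The cell $C_i$ lies in a ball of radius $\max_{C_i}q\cdot g'$. By the volume bound,
$$\int_{C_i}(q\cdot g')^{-n}\,dq\le1+o(1).$$
Summing over cells gives $I(g')\le(1+o(1))\,m$. Therefore
$$\psi(p)\le(1+o(1))\,m^{1/n}\,p\cdot g'\le(1+o(1))\,\big(m^{1/n}G_m+\eta+o(1)\big).$$
Now let $m\to\infty$ and then $\eta\to0$.

Finally, $I(g)\ge(\max_\theta g_\theta)^{-n}/n!$. Hence $\psi(p)\ge(n!)^{-1/n}\min_\theta p_\theta>0$. ∎

## E Proofs of Corollaries 2 and 3

*Proof of Corollary 2.* The payoff $\max\{p,1-p\}$ is approached by deciding after one period. A better target is at most $(1,1)$, since it is a limit of guarantees. After an arbitrarily small reduction, it has the form $r=(\alpha,\beta)$ with $\alpha,\beta\in(0,1)$ and $\alpha+\beta>1$.

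In terms of the odds $q_H/q_L$, the set $O(r)$ is the interval $[o_-,o_+]$, where
$$o_-=\frac{1-\beta}{\alpha},\qquad o_+=\frac{\beta}{1-\alpha}.$$
The receiver's stage payoff is $q_L$. It is at least $q\cdot r$ exactly when the odds are at most $o_-$.

Consider a subinterval $[o,o']$ of $O(r)$.

- If $o'/o<\Gamma$, choose $x$ such that $\gamma(x,x')>o'/o$ for all $x'$. No obedient play is confined to the interval, so it is safe.
- If $o'/o>\Gamma$, then for each $x$ there is an $x'$ with $\gamma(x,x')<o'/o$. Suitable prior odds put all posteriors inside $(o,o')$. These prior odds exceed $o_-$, so the interval is not safe.

Thus $m$ safe intervals cover $O(r)$ if $o_+/o_-<\Gamma^m$, and only if $o_+/o_-\le\Gamma^m$. Since
$$\frac{o_+}{o_-}=\frac{\alpha\beta}{(1-\alpha)(1-\beta)},$$
Theorem 2 gives the result. ∎

*Proof of Corollary 3.* We first solve Example 1 with a single experiment, $m-1$ memory states, and approval as the only final decision.

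Now $O(r)=[0,o_+]$. A subinterval $[o,o']$ is unsafe exactly when it contains both extreme posteriors of some prior odds above $o_-$. This happens exactly when $o'>o_-\bar\ell$ and $o'\ge\gamma o$.

The first interval can therefore reach $o_-\bar\ell$. Each later interval can multiply the right endpoint by any factor below $\gamma$, and by no more. By Theorem 2, the value of this *approval-only problem* is $\Phi(\bar\ell\gamma^{m-2})$.

*Upper bound.* Fix a protocol in the discounted game of Liu and Miao, and let $z^\theta$ be the sender's optimal payoff in state $\theta$. Under any best response, the receiver earns $z^H$ in state $H$ and at most $1-z^L$ in state $L$.

Fix a pure stationary optimal strategy of type $H$. Let $E$ be the set of states at which it ends the game. Let $\hat z^L\le z^L$ be the payoff of type $L$ from copying this strategy. The receiver's payoff is at most
$$U=p\,z^H+(1-p)(1-\hat z^L).$$
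This expression is linear in the initial distribution, so we may assume a deterministic start. If $E$ is empty or contains the initial state, then $U\le\max\{p,1-p\}$. Otherwise there are two cases.

- If $|E|\ge2$, replace entry into each $e\in E$ by approval with probability $a(e)$ and rejection otherwise. Then $U$ is the payoff of a protocol for Example 1 with at most $m-2$ states. By Theorem 1 and Corollary 2, $U\le\Phi(\gamma^{m-2})$.
- If $E=\{e\}$, then $U$ is a convex combination of $1-p$ and the payoff of an approval-only protocol with $m-1$ states. The weight on the latter is $a(e)$. Hence $U\le\Phi(\bar\ell\gamma^{m-2})$.

In every case $U\le\Phi(\bar\ell\gamma^{m-2})$.

*Lower bound.* Take an approval-only protocol with $m-1$ states that is nearly optimal at $\delta$. Let $z_i^\theta$ be its discounted probability of approval from state $i$, so that $z_i^\theta\le\delta$.

Add an absorbing state with $a=1$ to represent approval. Set $a=0$ at all other states, except that
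$$a(i_0)=z^L_{i_0}+\eta$$
for a small $\eta>0$.

The function $z^L+\eta$ dominates the stopping payoffs of type $L$, and it dominates its own discounted continuation. It therefore bounds her value. Continuing at $i_0$ gives her at most $z_{i_0}^L+\delta\eta<a(i_0)$, so she stops at once under every best response. The receiver then earns $1-z_{i_0}^L-\eta$ in state $L$.

In state $H$ he earns the sender's value, which is at least $z_{i_0}^H$. His expected payoff is thus at least that of the approval-only protocol, less $\eta$. Let $\eta\to0$ and then $\delta\to1$. ∎
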